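\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\diag}{diag}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
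\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Rao's theorem for graded subalgebras]{A short proof of Rao's theorem for graded $R$-subalgebras of $R[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian local ring of dimension $d\ge 2$ in which $d!$ is invertible. Garg and Gupta extended a theorem of Rao by showing that unimodular rows of length $d+1$ over a graded $R$-subalgebra of $R[t]$ are completable. We give a short proof of their theorem, including its relative form and the divisibility of the orbit group. The proof is one Noetherian induction over graded quotients. It uses the embedding in $R[t]$ only to bound dimensions, and it does not assume Rao's theorem.
\end{abstract}

\maketitle

\noindent{\it Mathematics Subject Classification: 13A02, 13C10, 19A13, 19B14}

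\noindent{\it Keywords: Graded rings, Unimodular rows, Orbit groups, Symplectic Witt groups}

\section{Introduction}

A row over a commutative ring is \emph{unimodular} if its entries generate the unit ideal, and \emph{completable} if it is the first row of an invertible matrix. Suslin \cite{Sus} proved that unimodular rows of the form $(v_0^{n!},v_1,\dots,v_n)$ are completable. He asked whether all unimodular rows of length $n+1$ over $R[t]$ are completable when $R$ is local and $n!$ is invertible in $R$. For Noetherian $R$ of dimension $d$, Roitman \cite{Roi} gave an affirmative answer in positive characteristic for $n\ge d/2+1$. Rao \cite{Rao88} then settled the case $n=d$ in every characteristic.

Graded subalgebras of $R[t]$ include the Rees algebras and the symbolic Rees algebras of ideals, and they need not be Noetherian. Garg and Gupta treated rows of length at least $d+2$ over these algebras in \cite{GG1}. In \cite[Theorem A and Theorem 5.11]{GG} they reached length $d+1$, as follows. The notation is recalled in Section \ref{sec:prelim}.

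\begin{mainthm}[see Theorem \ref{thm:complete}]\label{A}
Let $R$ be a Noetherian ring of dimension at most $d$, where $d\ge2$ and $d!$ is invertible in $R$. Let $A$ be a graded $R$-subalgebra of $R[t]$. Then $\Um_{d+1}(A,I)=e_1\SL_{d+1}(A,I)$ for every graded ideal $I\subset A_+$. If $R$ is local, then also $\Um_{d+1}(A)=e_1\SL_{d+1}(A)$.
\end{mainthm}

They deduce this from a statement about van der Kallen's group of elementary orbits \cite[Theorem B and Theorem 5.10]{GG}. They call this group \emph{good} if raising the first entry of a row to the $r$-th power multiplies its class by $r$, for every $r\ge1$.

\begin{mainthm}[see Theorem \ref{thm:orbit}]\label{B}
Let $R$ be a Noetherian local ring of dimension at most $d$, where $d\ge 2$, and let $k\ge1$ be such that $2k$ is invertible in $R$. Let $A$ be a graded $R$-subalgebra of $R[t]$ and $I$ a graded ideal of $A$, possibly $A$ itself. Then $\Um_{d+1}(A,I)/\E_{d+1}(A,I)$ is good and $k$-divisible.
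\end{mainthm}

The purpose of this article is to prove both theorems more simply. The proof in \cite{GG} has to cope with the fact that a quotient of $A$ need not embed in a polynomial ring. It runs an induction on $d$ for relative orbit groups, supported by a lemma of Artin--Rees type and a relative form of Roitman's degree reduction. It then uses invariance under subintegral extensions and a second induction, on the number of minimal primes. The closed fibre requires a further argument, which patches elementary orbits over polynomial rings.

None of these steps is needed here. We work instead with a class of rings that is closed under graded quotients.

\begin{mainthm}[see Theorem \ref{thm:general}]\label{C}
Let $d\ge2$, and let $A$ be a Noetherian graded ring such that $A_0$ is local and $2k$ is invertible. Suppose that $\dim A_a\le d$ and $\dim A/aA\le d$ for some homogeneous $a\in A$. Then $\Um_{d+1}(A)/\E_{d+1}(A)$ is good and $2k$-divisible.
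\end{mainthm}

The main idea is to invert an element $s$ of \emph{positive degree}, where \cite{GG} inverts an element of $R$. By Noetherian induction it suffices to treat the rows congruent to $e_1$ modulo one nonzero homogeneous $s\in A_+$, which we are free to choose. Apart from trivial cases, we can choose it so that $A_s=D[x,x^{-1}]$ with $\dim D\le d-1$. After elementary operations, $A/v_0A$ becomes a finite $D$-algebra generated by $x$. Ordinary degree reduction in this algebra makes the entries $v_3,\dots,v_d$ homogeneous, all at once. The remaining three entries lie in the graded subring $A_0+s\overline A$ of $\overline A=A/(v_3,\dots,v_d)$. The maximal spectrum of this subring consists of one point and a space of dimension at most two. The problem thus passes to the elementary symplectic Witt group, where it is solved by extracting a root of a unipotent matrix.

Several of the ingredients are old. The plan of reducing to rows of length three is Rao's \cite{Rao88}. Lemma \ref{lem:powers} is a form of his antipodal lemma, and Lemma \ref{lem:roitman} is Roitman's degree reduction \cite[proof of Theorem 5]{Roi}. Lemma \ref{lem:witt} combines Karoubi's linearization, as used in \cite{Rao88,Rao91}, with the Swan--Weibel homotopy, as used in \cite[\S4]{GG}. The subring $A_0+s\overline A$ is modelled on van der Kallen's excision ring. Lifting classes from a quotient, and the way Theorems \ref{A} and \ref{B} are reduced to finitely generated algebras over local rings, follow \cite{GG}. We prove all of these steps. The results that we quote are classical, and none of them is taken from \cite{GG}, \cite{Rao88} or \cite{Roi}.

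Section \ref{sec:prelim} states the quoted results. Section \ref{sec:prep} puts a row into normal form, Section \ref{sec:two} deals with rows of length three, and Section \ref{sec:main} proves the theorems.

\medskip
{\bf All rings are commutative with $1$. The integers $d\ge2$ and $k\ge1$ are fixed. Graded rings are graded by the nonnegative integers, except for their localizations.}

\section{Preliminaries}\label{sec:prelim}

Let $I$ be an ideal of a ring $A$. We write $\Um_n(A,I)$ for the set of unimodular rows of length $n$ congruent to $e_1=(1,0,\dots,0)$ modulo $I$, and $\SL_n(A,I)$ for the kernel of $\SL_n(A)\to\SL_n(A/I)$. The group $\E_n(A,I)$ is the normal subgroup of the elementary group $\E_n(A)$ generated by the elementary matrices $e_{ij}(\lambda)$ with $\lambda\in I$. We omit $I$ when $I=A$. If $A$ is local and $n\ge3$, then $\Um_n(A,I)=e_1\E_n(A,I)$. By Whitehead's lemma, diagonal matrices of determinant $1$ and block diagonal matrices $\tau^{-1}\perp\tau$ lie in the elementary group.

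For $\bv=(v_0,\dots,v_d)$ put $\bv^{(r)}=(v_0^r,v_1,\dots,v_d)$. If $\bv\in\Um_{d+1}(A,I)$ and $\bv\bu^t=1$, then
\begin{equation}\label{eq:dual}
\bw=e_1+(1-v_0)\bu\quad\text{satisfies}\quad \bv\bw^t=1,\quad \bw\equiv e_1 \pmod I.
\end{equation}

For a graded ring $A$, the Swan--Weibel homomorphism $A\to A[T]$, written $y\mapsto y(T)$, multiplies the component of degree $i$ by $T^i$. Thus $y(1)=y$, and $y(0)$ is the component of degree zero. We apply this notation to rows and matrices entrywise. The ideal generated by the homogeneous elements of positive degree is $A_+$.

\subsection{The orbit group}\label{ss:group}
We say that $A$ has \emph{essential dimension at most $d$} if $\Max A$ is a finite union of Noetherian subspaces of dimension at most $d$. Assume this, and put
\[
G_d(A,I)=\Um_{d+1}(A,I)/\E_{d+1}(A,I).
\]
By van der Kallen \cite[Lemma 3.4, Theorem 3.6]{vdK83}, $G_d(A)$ is an abelian group with zero element $[e_1]$. Any two classes have representatives that differ only in the first entry. For all such representatives, and any $p$ with $ap\equiv1$ modulo $(a_1,\dots,a_d)$,
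\begin{equation}\label{eq:sum}
[b,a_1,\dots,a_d]+[a,a_1,\dots,a_d]=[a(b+p)-1,\,(b+p)a_1,\,a_2,\dots,a_d].
\end{equation}
Moreover, by \cite[Lemma 3.5(v)]{vdK89},
\begin{equation}\label{eq:square}
[b,a_1,\dots,a_d]+[a^2,a_1,\dots,a_d]=[ba^2,a_1,\dots,a_d].
\end{equation}

Let $\iota$ be the involution of $G_d(A)$ that changes the sign of the first entry. By Whitehead's lemma we may change the sign of the last entry instead, so \eqref{eq:sum} shows that $\iota$ is additive. We shall study the subgroup
\[
H_d(A)=k(1+\iota)\,G_d(A).
\]

If $I$ is a proper ideal, the ring $\ZZ\oplus I$ also has essential dimension at most $d$. Lifting rows to this ring gives a bijection $G_d(A,I)\cong G_d(\ZZ\oplus I)$ \cite[3.19, Theorem 3.21]{vdK83}, and lifting commutes with $\bv\mapsto\bv^{(r)}$. This bijection defines the group law on $G_d(A,I)$, and we use it to define $\iota$ and $H_d(A,I)$ too. A homomorphism of pairs induces a group homomorphism that commutes with $\iota$. Since orbit sets commute with filtered unions, everything above extends to filtered unions of rings of essential dimension at most $d$.

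\begin{lemma}\label{lem:powers}
We have $H_d(A,I)=G_d(A,I)$ if and only if $\iota$ is the identity and $G_d(A,I)$ is $2k$-divisible. In this case $G_d(A,I)$ is good.
\end{lemma}

\begin{proof}
The equivalence follows from $\iota(1+\iota)=1+\iota$. For the last assertion, passing to $\ZZ\oplus I$ lets us assume $I=A$. Let $\bv=(a,v_1,\dots,v_d)$, and write $\langle y\rangle=[y,v_1,\dots,v_d]$. This class depends only on $y$ modulo $(v_1,\dots,v_d)$. Let $p$ be an inverse of $a$ modulo that ideal. Then $\langle -p\rangle+\langle a\rangle=0$ by \eqref{eq:sum}, and $\langle -p\rangle+\langle a^2\rangle=\langle -a\rangle$ by \eqref{eq:square}. Hence $\langle a^2\rangle=\langle a\rangle+\langle -a\rangle=2\langle a\rangle$. Now \eqref{eq:square} gives $\langle a^{r+2}\rangle=\langle a^r\rangle+2\langle a\rangle$, so $\langle a^r\rangle=r\langle a\rangle$ for all $r\ge1$.
\end{proof}

\subsection{The elementary symplectic Witt group}\label{ss:witt}
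Let $\psi_r$ be the block sum of $r$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Consider alternating matrices of Pfaffian $1$ over a ring $C$, up to the relations $\alpha\sim\alpha\perp\psi_r$ and $\alpha\sim\varepsilon^t\alpha\varepsilon$ for $\varepsilon$ in the elementary group. Their classes form an abelian group $\W_{\E}(C)$ under $\perp$. For rows $\bv,\bw$ of length three with $\bv\bw^t=1$, put
\[
V(\bv,\bw)=\begin{pmatrix}0&-w_0&-w_1&-w_2\\ w_0&0&-v_2&v_1\\ w_1&v_2&0&-v_0\\ w_2&-v_1&v_0&0\end{pmatrix}.
\]
Vaserstein's theorem states that if $C$, Noetherian or not, has essential dimension at most $2$, then $[\bv]\mapsto[V(\bv,\bw)]$ is a group isomorphism $G_2(C)\to\W_{\E}(C)$. See \cite[Theorem 5.2, Corollary 7.4]{VS}; the group law of \cite{vdK83} is, for $d=2$, the one obtained in this way. In particular $\W_{\E}(\ZZ)=0$.

\subsection{Other classical results}\label{ss:classical}
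We use the following five results.
\begin{enumerate}
\item[(a)] \emph{Bass' stable range theorem} \cite[Chapter V, \S3]{Bass}. Suppose that $A$ has essential dimension at most $d$ and $(u_0,\dots,u_d,y)$ is unimodular. Then $(u_0+\lambda_0y,\dots,u_d+\lambda_dy)$ is unimodular for some $\lambda_i\in A$. Consequently $G_d(A)\to G_d(A/J)$ is onto for every ideal $J$.
\item[(b)] \emph{Monic polynomials} \cite[Chapter III, \S3]{Lam}. If $D$ is Noetherian, an ideal of $D[x]$ of height greater than $\dim D$ contains a monic polynomial. The unit ideal has infinite height by convention.
\item[(c)] \emph{The dimension inequality} \cite[Theorem 15.5]{Mat}. If $S\subset S'$ are Noetherian domains, then $\dim S'\le\dim S+\operatorname{tr.deg}_SS'$.
\item[(d)] \emph{Suslin's factorial theorem} \cite[Theorem 2]{Sus}. If $\bv\in\Um_{d+1}(A)$, then $\bv^{(d!)}\in e_1\SL_{d+1}(A)$.
\item[(e)] \emph{Quillen's patching theorem} \cite[Theorem 1]{Qui}. A finitely presented $A[T]$-module is extended from $A$ if its localization at each $\n\in\Max A$ is extended from $A_\n$.
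\end{enumerate}
We also need a standard form of prime avoidance.

\begin{lemma}\label{lem:avoid}
Let $\fa$ be an ideal of a Noetherian ring $S$ with $\fa+(y_1,\dots,y_r)=S$. Then there are $y_i'\equiv y_i \pmod{\fa}$ such that $(y_1',\dots,y_r')$ has height at least $r$.
\end{lemma}

\begin{proof}
Choose $z\in\fa$ with $(z,y_1,\dots,y_r)=S$. Given $y_1',\dots,y_{i-1}'$, consider the minimal primes of $(y_1',\dots,y_{i-1}')$ that do not contain $z$. They are finite in number and pairwise incomparable, so some $\lambda$ lies in exactly those that do not contain $y_i$. Then $y_i'=y_i+\lambda z$ lies in none of them. By induction, a prime containing $y_1',\dots,y_i'$ but not $z$ has height at least $i$. Finally, no prime contains both $z$ and $y_1',\dots,y_r'$.
\end{proof}

\section{Some preparatory results}\label{sec:prep}

We consider the following condition on a graded ring $A$.
\begin{enumerate}
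\item[$(*)$] $A$ is Noetherian, $A_0$ is local, and there is a homogeneous $a\in A$ with $\dim A_a\le d$ and $\dim A/aA\le d$.
\end{enumerate}
It implies that $A$ has essential dimension at most $d$, and it passes to $A/J$ for every graded ideal $J\subset A_+$. The first lemma chooses the element to be inverted.

\begin{lemma}\label{lem:laurent}
Suppose that $A$ satisfies $(*)$, that $A_+\ne0$, and that no nonzero homogeneous element of $A_+$ is nilpotent. Then there is a nonzero homogeneous $s\in A_+$ such that
\begin{equation}\label{eq:laurent}
A_s=D[x,x^{-1}],\qquad \dim D\le d-1,
\end{equation}
where $D=(A_s)_0$ and $x$ is a homogeneous unit of positive degree.
\end{lemma}

\begin{proof}
For a nonzero homogeneous $s\in A_+$, the ring $A_s$ is nonzero. The degrees of its homogeneous units form a group $e(s)\ZZ$ with $e(s)>0$. If $y\in A$ is homogeneous and $sy\ne0$, then $e(sy)$ divides both $e(s)$ and $\deg y$.

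Choose $s$ with $e(s)$ least. If $as\neq0$, replace $s$ by $as$, which does not change $e(s)$. Then $A_s$ is a localization of $A_a$ or of $A/aA$, so $\dim A_s\le d$. By minimality, $e(s)$ divides $\deg y$ whenever $sy\ne0$. Hence it divides the degree of every nonzero homogeneous element of $A_s$. So $A_s$ is the Laurent polynomial ring over $D$ in any homogeneous unit $x$ of degree $e(s)$. The ring $D\cong A_s/(x-1)$ is Noetherian, and $\dim D=\dim A_s-1$.
\end{proof}

Next comes Roitman's degree reduction. We carry it out in a finite algebra, where Nakayama's lemma supplies the monic polynomial needed for division.

\begin{lemma}\label{lem:roitman}
Let $D$ be a Noetherian ring of dimension at most $d-1$, and let $B\supset D$ be a finite $D$-algebra generated by one element $z$. Then every $\E_d(B)$-orbit in $\Um_d(B)$ contains a row $(b_1,\dots,b_d)$ with $b_3,\dots,b_d\in D$ and $\dim D/(b_3,\dots,b_d)\le1$.
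\end{lemma}

\begin{proof}
By lying over, if $\mathfrak b\subset B$ and $\fc\subset D$ are ideals with $\mathfrak b+\fc B=B$, then $(\mathfrak b\cap D)+\fc=D$.

Take a row in the orbit, and write $b_i=f_i(z)$ for $2\le i\le d$, with $f_i\in D[X]$ of degree at most $m$. Suppose $m\ge1$. We show how to lower $m$.

Let $\fc$ be the ideal generated by the $(m+1)(d-1)$ coefficients of $f_2,\dots,f_d$. Then $(b_1B\cap D)+\fc=D$. Since $(m+1)(d-1)\ge d>\dim D$, Lemma \ref{lem:avoid} lets us change the coefficients by elements of $b_1B\cap D$ so that $\fc=D$. This adds multiples of $b_1$ to $b_2,\dots,b_d$.

Put $M=B/(b_2,\dots,b_d)$. For each $\n\in\Max D$ some $f_i$ is nonzero modulo $\n$, so $1,z,\dots,z^{m-1}$ span $M/\n M$. By Nakayama's lemma they span the finite $D$-module $M$. Apply this to the image of $b_1-z^m$. After adding multiples of $b_2,\dots,b_d$ to $b_1$, we get $b_1=f_1(z)$ with $f_1$ monic of degree $m$. Now replace $f_2,\dots,f_d$ by their remainders on division by $f_1$. This subtracts multiples of $b_1$ from $b_2,\dots,b_d$ and lowers $m$.

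We eventually reach $b_2,\dots,b_d\in D$. Applying Lemma \ref{lem:avoid} with $\fa=(b_1,b_2)B\cap D$, we then make the height of $(b_3,\dots,b_d)D$ at least $d-2$. This gives the dimension bound.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $A$ be a Noetherian graded ring, and let $s\in A_+$ be a homogeneous element satisfying \eqref{eq:laurent}. Then every $\bv\in\Um_{d+1}(A,sA)$ is $\E_{d+1}(A)$-equivalent to a row
\[
(u_0,u_1,u_2,c_3,\dots,c_d)\in\Um_{d+1}(A,sA)
\]
such that $c_3,\dots,c_d$ are homogeneous and $\dim A_s/(c_3,\dots,c_d)\le2$.
\end{lemma}

\begin{proof}
The image of $A$ in $A_s$ lies in $D[x]$, and the image of $s$ is a unit of $D$ times a positive power of $x$.

By Lemma \ref{lem:avoid}, we may add multiples of $v_0$ to the other entries so that $J=(v_1,\dots,v_d)$ has height at least $d$. The ideal $JA_s\cap D[x]$ also has height at least $d$, because $x$ is a nonzero divisor modulo it and so lies in none of its minimal primes. By \S\ref{ss:classical}(b), it contains a monic polynomial $f$. For large $N$, the polynomial $s^Nf$ is the image of some $g\in sJ$, and its degree exceeds that of the image of $v_0$. Put $u_0=v_0+g\in1+sA$. The image $F\in D[x]$ of $u_0$ has positive degree, unit leading coefficient and constant term $1$. Since $s$ is invertible modulo $u_0$ and $x$ is invertible modulo $F$, we obtain
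\[
B:=A/u_0A=A_s/u_0A_s=D[x]/(F).
\]

Apply Lemma \ref{lem:roitman} to the image of $(v_1,\dots,v_d)$ in $B$, and let $(b_1,\dots,b_d)$ be the resulting row. For large $l$, each $s^lb_i\in A_s$ with $i\ge3$ is the image of a homogeneous element $c_i\in sA$. The ring
\[
A_s/(c_3,\dots,c_d)=\bigl(D/(b_3,\dots,b_d)\bigr)[x,x^{-1}]
\]
has dimension at most $2$. Multiplication by $\diag(s^{-l(d-2)},1,s^l,\dots,s^l)\in\E_d(B)$ turns the last $d-2$ entries of our row into the images of $c_3,\dots,c_d$. As $sA\to B$ is onto, the first two entries then lift to $u_1,u_2\in sA$.

Finally, lift all these elementary operations from $B$ to $A$ and apply them to the last $d$ entries of $(u_0,v_1,\dots,v_d)$. Subtracting multiples of $u_0$ gives the required row.
\end{proof}

\section{Orbit spaces over graded rings of essential dimension two}\label{sec:two}

The rings in this section need not be Noetherian. Call a matrix \emph{standard} if it is the image of an alternating integer matrix of Pfaffian $1$ whose size is divisible by $4$. The negative of a standard matrix is standard. Standard matrices have class zero in the Witt group, since $\W_{\E}(\ZZ)=0$.

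\begin{lemma}\label{lem:witt}
Let $C$ be a graded ring in which $2k$ is invertible. Let $\varphi$ be an alternating matrix over $C$ of Pfaffian $1$ such that $\varphi(0)$ is standard. Then $[\varphi]=[-\varphi]\in2k\W_{\E}(C)$.
\end{lemma}

\begin{proof}
The matrix $\Phi=\varphi(T)$ over $C[T]$ is alternating of Pfaffian $1$, and its constant term is standard. Let $n$ be its size, and suppose that it has degree $m\ge2$ in $T$. Write its leading coefficient as $\beta-\beta^t$, and put
\[
\chi=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}I_n&0&0\\ TI_n&I_n&0\\-T^{m-1}\beta&0&I_n\end{pmatrix}\in\E_{3n}(C[T]).
\]
The matrix $\chi$ is standard because $4$ divides $n$, and
\[
\varepsilon^t(\Phi\perp\chi)\varepsilon=
\begin{pmatrix}\Phi-T^m(\beta-\beta^t)&T^{m-1}\beta^t&TI_n\\-T^{m-1}\beta&0&I_n\\-TI_n&-I_n&0\end{pmatrix}.
\]
This matrix has degree less than $m$, and its constant term is standard. Replacing $\Phi$ by it changes neither $[\Phi(1)]$ nor $[-\Phi(1)]$. We may therefore assume that $\Phi=\omega(1+T\nu)$, with $\omega$ standard, $\nu$ a matrix over $C$, and $[\pm\Phi(1)]=[\pm\varphi]$.

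Since $\Phi$ is invertible over $C[T]$, the matrix $\nu$ is nilpotent. Since $\omega$ and $\omega\nu$ are alternating, $\nu^t\omega=\omega\nu$. The binomial series for $(1+X)^{1/(4k)}$ has coefficients in $\ZZ[1/(2k)]$. So it defines a matrix $\tau$, polynomial in $\nu$, with $\tau^{4k}=1+\nu$ and $\tau^t\omega=\omega\tau$. Hence
\begin{equation}\label{eq:root}
\Phi(1)=(\tau^{2k})^t\,\omega\,\tau^{2k}.
\end{equation}
Taking Pfaffians gives $(\det\tau)^{2k}=1$. As $\det\tau-1$ is nilpotent and $2k$ is invertible, $\det\tau=1$.

Let $\alpha,\alpha'$ be alternating of Pfaffian $1$ and of the same size as $\tau$. The matrix $\tau^{-1}\perp\tau$ lies in the elementary group and transforms $\tau^t\alpha\tau\perp\alpha'$ into $\alpha\perp\tau^t\alpha'\tau$. Thus the class $h=[\tau^t\alpha\tau]-[\alpha]$ does not depend on $\alpha$. Using this $2k$ times in \eqref{eq:root}, we get $[\pm\varphi]=[\pm\omega]+2kh=2kh$.
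\end{proof}

\begin{proposition}\label{prop:two}
Let $C$ be a graded ring of essential dimension at most $2$ such that $C_0$ is local and $2k$ is invertible. Then $H_2(C)=G_2(C)$.
\end{proposition}

\begin{proof}
As $C_0$ is local, every class has a representative $\bv$ with $\bv(0)=e_1$. By \eqref{eq:dual} there is $\bw$ with $\bv\bw^t=1$ and $\bw(0)=e_1$. Lemma \ref{lem:witt} applies to $\varphi=V(\bv,\bw)$, and $-\varphi=V(-\bv,-\bw)$. Vaserstein's theorem therefore gives $[\bv]=[-\bv]\in2kG_2(C)$. Since $\diag(1,-1,-1)\in\E_3(C)$, we have $[-\bv]=\iota[\bv]$. Now apply Lemma \ref{lem:powers}.
\end{proof}

\section{Main results}\label{sec:main}

In view of Lemma \ref{lem:powers}, the following statement is Theorem \ref{C}.

\begin{theorem}\label{thm:general}
If $A$ satisfies $(*)$ and $2k$ is invertible in $A$, then $H_d(A)=G_d(A)$.
\end{theorem}

\begin{proof}
If $A_+=0$, then $A$ is local and $G_d(A)=0$. So suppose $A_+\ne0$. By Noetherian induction on graded ideals contained in $A_+$, we may assume the theorem for $A/sA$, for every nonzero homogeneous $s\in A_+$.

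\medskip\noindent
{\bf Step 1.} {\it It suffices to find one such $s$ for which all rows in $\Um_{d+1}(A,sA)$ have their classes in $H_d(A)$.}

The map $G_d(A)\to G_d(A/sA)$ is onto by \S\ref{ss:classical}(a). Hence it maps $H_d(A)$ onto $H_d(A/sA)=G_d(A/sA)$, and $G_d(A)$ is the sum of $H_d(A)$ and the kernel. Since elementary matrices lift from $A/sA$ to $A$, each class in the kernel is represented by a row in $\Um_{d+1}(A,sA)$. This proves the claim.

If some nonzero homogeneous $s\in A_+$ is nilpotent, then every row in $\Um_{d+1}(A,sA)$ begins with a unit and has class zero, so we are done. Otherwise choose $s$ by Lemma \ref{lem:laurent}.

\medskip\noindent
{\bf Step 2.} {\it For this $s$, every $\bv\in\Um_{d+1}(A,sA)$ has its class in $H_d(A)$.}

We may take $\bv=(u_0,u_1,u_2,c_3,\dots,c_d)$ as in Lemma \ref{lem:normal}. Consider the graded rings
\[
\overline A=A/(c_3,\dots,c_d),\qquad C=A_0+s\overline A\subset\overline A.
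\]
We have $C_0=A_0$, $C_+=s\overline A$ and $C_s=\overline A_s$. For $y\in\overline A$ we have $(sy)^2=s\cdot sy^2\in sC$. So the only maximal ideal of $C$ containing $s$ is $\m+C_+$, where $\m$ is the maximal ideal of $A_0$. The other maximal ideals lie in $\Spec\overline A_s$, a Noetherian space of dimension at most $2$. Thus $C$ has essential dimension at most $2$, and $H_2(C)=G_2(C)$ by Proposition \ref{prop:two}.

The row $(\bar u_0,\bar u_1,\bar u_2)$ has its entries in $C$. It is unimodular over $C$, because it is unimodular over $C_s$ and $\bar u_0\notin\m+C_+$. Define
\[
\theta\colon G_2(C)\longrightarrow G_d(A),\qquad
[\bar y_0,\bar y_1,\bar y_2]\longmapsto[y_0,y_1,y_2,c_3,\dots,c_d],
\]
where $y_i\in A$ is any lift of $\bar y_i$. Two choices of lifts differ by multiples of the $c_j$, and elements of $\E_3(C)$ lift to $\E_3(A)$, so $\theta$ is well defined. It is additive by \eqref{eq:sum}, and it commutes with $\iota$. Therefore
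\[
[\bv]=\theta[\bar u_0,\bar u_1,\bar u_2]\in\theta(H_2(C))\subset H_d(A).\qedhere
\]
\end{proof}

To apply this to subalgebras of $R[t]$ we need two routine facts.

\begin{lemma}\label{lem:sub}
Let $R$ be a Noetherian ring and $A$ a graded $R$-subalgebra of $R[t]$.
\begin{enumerate}
\item If $R$ is local of dimension at most $d$ and $A$ is finitely generated, then $A$ satisfies $(*)$.
\item If $I\subset A_+$ is a graded ideal and $\bv\in\Um_{d+1}(A,I)$, then there is a finitely generated graded $R$-subalgebra $B\subset A$ with $B_+\subset I$ and $\bv\in\Um_{d+1}(B,B_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each minimal prime of $A$ is contracted from a minimal prime of $R[t]$, so it equals $A\cap\p[t]$ for a minimal prime $\p$ of $R$. By \S\ref{ss:classical}(c), $\dim A\le\dim R+1$. If $\dim R=0$, take $a=0$. Otherwise take a nonunit $a\in R$ outside the minimal primes of $R$. Then $a$ lies in no minimal prime of $A$, so $\dim A/aA\le d$. The same bound applied to $A_a\subset R_a[t]$ gives $\dim A_a\le\dim R_a+1\le d$.

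(2) Choose $\bw$ as in \eqref{eq:dual}, and let $B$ be generated by the homogeneous components of the entries of $\bv$ and $\bw$. The components of positive degree lie in $I$.
\end{proof}

\begin{theorem}\label{thm:orbit}
Let $R$ be a Noetherian local ring of dimension at most $d$ in which $2k$ is invertible. Let $A$ be a graded $R$-subalgebra of $R[t]$ and $I$ a graded ideal of $A$. Then $G_d(A,I)$ is good and $2k$-divisible, hence $k$-divisible.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sub}(1), $A$ is a filtered union of rings of essential dimension at most $d$, so \S\ref{ss:group} applies to $(A,I)$. By Lemma \ref{lem:powers}, we must show that every class $[\bv]$ lies in $H_d(A,I)$. Since $R$ is local, $\bv(0)\in e_1\E_{d+1}(R,I\cap R)$. So we may assume that $\bv\in\Um_{d+1}(A,I\cap A_+)$. Lemma \ref{lem:sub}(2) gives a finitely generated $B$ such that $[\bv]$ lies in the image of $G_d(B,B_+)\to G_d(A,I)$. It is thus enough to prove that $H_d(B,B_+)=G_d(B,B_+)$.

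By Lemma \ref{lem:sub}(1) and Theorem \ref{thm:general}, we only have to check that the homomorphism $G_d(B,B_+)\to G_d(B)$ is bijective. It is onto because $B_0=R$ is local. For injectivity, note that $\E_{d+1}(B)=\E_{d+1}(B,B_+)\E_{d+1}(R)$, since $B=B_+\oplus R$ and the first factor is normal. Suppose that $\bu\in\Um_{d+1}(B,B_+)$ satisfies $\bu\varepsilon\varepsilon_0=e_1$, with $\varepsilon\in\E_{d+1}(B,B_+)$ and $\varepsilon_0\in\E_{d+1}(R)$. Taking components of degree zero gives $e_1\varepsilon_0=e_1$. Hence $\bu\varepsilon=e_1$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $R$ be a Noetherian ring of dimension at most $d$ in which $d!$ is invertible, and let $A$ be a graded $R$-subalgebra of $R[t]$.
\begin{enumerate}
\item If $R$ is local, then $\Um_{d+1}(A)=e_1\SL_{d+1}(A)$.
\item If $I\subset A_+$ is a graded ideal, then $\Um_{d+1}(A,I)=e_1\SL_{d+1}(A,I)$.
\end{enumerate}
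\end{theorem}

\begin{proof}
(1) Since $d\ge2$, we may apply Theorem \ref{thm:orbit} with $k=d!$. Every class then has the form $d!\,[\bw]=[\bw^{(d!)}]$, and \S\ref{ss:classical}(d) applies.

(2) Let $\bv\in\Um_{d+1}(A,I)$, and choose $B$ as in Lemma \ref{lem:sub}(2). Let $P$ be the kernel of the map $B[T]^{d+1}\to B[T]$ defined by $\bv(T)$. Take $\n\in\Max B$, and put $\p=\n\cap R$. By (1), $\bv$ is completable over the graded algebra $B_\p\subset R_\p[t]$. Applying the Swan--Weibel homomorphism, we see that $\bv(T)$ is completable over $B_\p[T]$, and hence over $B_\n[T]$. So $P_\n$ is free. By \S\ref{ss:classical}(e), $P$ is extended from $B$, and therefore
\[
\ker\bv\cong P/(T-1)P\cong P/TP\cong\ker e_1\cong B^d.
\]
Thus $\bv=e_1\sigma$ for an invertible matrix $\sigma$ over $B$. Rescaling its last row, we may assume $\det\sigma=1$. Since $e_1\sigma(0)=\bv(0)=e_1$, the matrix $\sigma(0)^{-1}\sigma$ has first row $\bv$. It lies in $\SL_{d+1}(B,B_+)\subset\SL_{d+1}(A,I)$.
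\end{proof}

The case $A=R[t]$ of Theorem \ref{thm:complete}(1) is Rao's theorem. The same deduction from Theorem \ref{thm:general} works for any ring that satisfies $(*)$.

\begin{example}
Let $R$ be a Noetherian local ring of dimension $d$ in which $d!$ is invertible. Let $f\in R[X,Y]$ be a form of positive degree that is monic in $Y$. The graded ring $A=R[X,Y]/(f)$ is finite over $R[X]$, so it satisfies $(*)$ with the element $a$ chosen in Lemma \ref{lem:sub}. Hence $\Um_{d+1}(A)=e_1\SL_{d+1}(A)$. If $\deg f\ge2$, then $A_1\cong R^2$, so $A$ is not a graded subalgebra of $R[t]$.
\end{example}

\subsection{A question}
Condition $(*)$ excludes graded algebras of dimension $d+1$ over a field. For these the ring $D$ in \eqref{eq:laurent} can have dimension $d$, and the proof of Lemma \ref{lem:normal} does not apply.

\begin{question}
Let $A$ be a Noetherian graded ring of dimension $d+1$ such that $A_0$ is local and $d!$ is invertible. Is every unimodular row of length $d+1$ over $A$ completable?
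\end{question}

An affirmative answer would also settle the question on generic determinantal rings at the end of \cite{GG}.

\end{document}
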